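# Optimal Color-Magnetic Structures of Pentaquarks with Overlapping Clusters

Claude

*Autonomous unpublished manuscript*

*We minimize the color-magnetic energy of four quarks and an antiquark over all ten pair couplings, each ranging from zero to its full strength, for every antiquark mass. Under the usual cluster assumptions, the best antidecuplet structure is not the triquark-diquark ($\Delta=-7.42$ for equal masses). It consists of two quark pairs sharing the antiquark ($\Delta=-8.40$). Without those assumptions the optimum is a triangular bipyramid with nine active pairs ($\Delta=-9.74$), and no wave function of any flavor does better. Both bond patterns are proved to be unique up to relabeling. For an infinitely heavy antiquark we also prove that two scalar diquarks are optimal among all fully antisymmetric antidecuplet states with even-wave forces, local or not. Masses and magnetic moments are estimated.*

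## Introduction

The reports of a narrow $uudd\bar s$ resonance $\Theta^+$ [1] did not survive later experiments [2], whereas hidden-charm pentaquarks have since been observed [3]. Both episodes raised the question of how five constituents prefer to arrange themselves.

Constituent models address this question with the color-magnetic interaction [4, 5]. It motivated the first heavy pentaquark [6] and the triquark-diquark model [7], and it favors the scalar diquarks of [8]. Jiménez Delgado [9] compared five divisions of an antidecuplet pentaquark into disjoint s-wave clusters. He found the lowest group-theoretical factor, $\Delta=-7.42$, for a triquark and a diquark.

Other authors have broken flavor symmetry in the triquark [10], antisymmetrized all four quarks [11, 12], or coupled the antiquark to two pairs at once [13]. Recent work diagonalizes the interaction in complete p-shell bases [14]. Each of these calculations starts from chosen couplings or a chosen orbital multiplet, so none excludes a better arrangement.

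In this article the arrangement itself is the unknown, and the minimization is solved exactly. We know of no earlier sharp bound of this kind. As in [9], the quantity minimized is the color-magnetic energy alone.

## Overlapping Cluster Approach

Label the quarks $1,\dots,4$ and the antiquark $5$, and let $h_{ij}=-(F_i\cdot F_j)(\vec\sigma_i\cdot\vec\sigma_j)$. We call $\Delta$ the expectation value, in a normalized color singlet, of

$$H=\sum_{i<j\le4}c_{ij}h_{ij}+\sum_{i\le 4}c_i\,h_{i5},\qquad 0\le c_{ij}\le1,\quad 0\le c_i\le x. \tag{1}$$

Here $x=m_q/m_{\bar q}>0$. In terms of color and spin exchange operators, a quark pair has

$$h_{ij}=-P^cP^s+\tfrac12P^c+\tfrac13P^s-\tfrac16 . \tag{2}$$

Its eigenvalues are $-2,-\frac13,\frac23,1$ for (color, spin) $=(\bar3,0),(6,1),(\bar3,1),(6,0)$.

We minimize $\Delta$ over couplings and states in two settings.

- **Problem A** keeps the assumptions of [9]. The quarks have the flavor symmetry $[22]$ of the antidecuplet. Two quarks with $c_{ij}>0$ are in a relative s-wave, so the color-spin-flavor state is antisymmetric in them. The clusters need not be disjoint.
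- **Problem B** imposes no condition on the state.

Since $\Delta$ is affine in each coupling, it suffices to examine the corners of the box in (1). A pair at full strength will be called a *bond*.

**Color and spin.** The color singlets form a three-dimensional space. Let $v_i$ be the unit vector in which quark $i$ forms a singlet with the antiquark. With suitable signs these four vectors form a regular tetrahedron. Let $n_{ij}$ be the unit vector along $v_i-v_j$. We choose axes with

$$n_{12},n_{34}=\frac{e_2\pm e_3}{\sqrt2},\qquad n_{13},n_{24}=\frac{e_3\pm e_1}{\sqrt2},\qquad n_{14},n_{23}=\frac{e_1\pm e_2}{\sqrt2}.$$

The axes $k=1,2,3$ thus correspond to the pairings $(12)(34)$, $(13)(24)$, $(14)(23)$. Write $V_i,N_{ij},E_k$ for the projectors on $v_i,n_{ij},e_k$. Then

$$-F_i\cdot F_j=\tfrac23-N_{ij},\qquad -F_i\cdot F_5=g_i\equiv\tfrac32V_i-\tfrac16,\qquad \sum_iV_i=\tfrac43,\qquad\sum_{i<j}N_{ij}=2 .$$

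The spin $S_q$ of the four quarks takes three values.

- For $S_q=0$ the spin states form a plane. Let $t_k$, at angle $120^\circ(k-1)$, be the state in which both pairs of pairing $k$ are singlets, and let $T_k$ be its projector. Both pairs have $\vec\sigma_i\cdot\vec\sigma_j=s_k\equiv1-4T_k$. We have $\sum_ks_k=-3$ and $s_k^2=3-2s_k$.
- For $S_q=1$ they form a second copy of the tetrahedral space, with $\vec\sigma_i\cdot\vec\sigma_j=1-4N_{ij}$.
- For $S_q=2$ we have $\vec\sigma_i\cdot\vec\sigma_j=1$.

The quark part of (1) conserves $S_q$. Suppose that it is at least $\alpha_0$ on the $S_q=0$ component of the state and at least $\alpha_1$ on the other components, with $\alpha_0<\alpha_1$. We now show how these two numbers bound the full problem.

**Total spin $\frac12$.** The diagonal blocks of $\vec\sigma_i\cdot\vec\sigma_5$ are $0$ for $S_q=0$ and $3V_i-2$ for $S_q=1$, by the projection theorem. The blocks $b_i$ from $S_q=0$ to $S_q=1$ obey $b_i^\dagger b_j=\vec\sigma_i\cdot\vec\sigma_j$, because a quark spin vector has no matrix elements between $S_q=0$ states.

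Let the antiquark be bonded to a set $I$ of $r$ quarks. In units of $x$, its $S_q=1$ block is $\sum_{I}d_i$, where

$$d_i=\tfrac13-3V_i\otimes1-\tfrac12\,1\otimes V_i+\tfrac92V_i\otimes V_i. \tag{3}$$

Each $d_i$ has eigenvalues $\frac43,\frac13,-\frac16,-\frac83$. Dropping the last term of (3) also gives $\sum_Id_i\ge(r-14)/3$.

The off-diagonal block is $B=\sum_Ig_i\otimes b_i$. Multiplying out,

$$B^\dagger B=\sum_{i\in I}\left(\tfrac1{12}+\tfrac{21}4V_i\right)+\sum_{i<j\in I}\left(\tfrac1{18}+\tfrac13N_{ij}-\tfrac56E_k\right)\otimes s_k ,$$

where $k$ is the pairing that contains $ij$. We bound this for each $r$.

- For $r=1$ the largest eigenvalue is $\frac{16}3$.
- For $r=2$ the operator is $\frac{43}6+\frac7{18}s_k$ on the color $n_{ij}$, $\frac{11}3-\frac79s_k$ on $e_k$, and $\frac16+\frac1{18}s_k$ on the third direction. It is at most $\frac{68}9$.
- For $I=\{2,3,4\}$, its diagonal block on the color $v_1$ is $\frac83$, and these states have $S_3$ symmetry $[21]$. On the orthogonal colors the block is $\frac{89}{12}+\frac89\sum P^cP^s$. This equals $\frac{121}{12},\frac{89}{12},\frac{57}{12}$ for $[3],[21],[111]$. Only the two copies of $[21]$ mix. They form a nonnegative $2\times2$ matrix of trace $\frac83+\frac{89}{12}=\frac{121}{12}$.
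- For $r=4$ the operator is $6-2s_k$ on the color $e_k$, with eigenvalues $12$ and $4$.

| $r$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\beta_r$ | 0 | $-8/3$ | $-4$ | $-11/3$ | $-10/3$ |
| $\gamma_r^2$ | 0 | $16/3$ | $68/9$ | $121/12$ | $12$ |

*Table 1: Bounds $\sum_Id_i\ge\beta_r$ and $\|B\|\le\gamma_r$.*

Hence $\Delta$ is at least the lowest eigenvalue of

$$M_r=\begin{pmatrix}\alpha_0&-\gamma_rx\\-\gamma_rx&\alpha_1+\beta_rx\end{pmatrix}.$$

For $r=4$, with $12$ replaced by a parameter $\kappa$, that eigenvalue is

$$\Lambda_\kappa(\alpha_0,\alpha_1)=\tfrac12\left[\alpha_0+\alpha_1-\tfrac{10}3x-\sqrt{\left(\alpha_1-\alpha_0-\tfrac{10}3x\right)^2+4\kappa x^2}\,\right].$$

Take $11.95\le\kappa\le12$ and set $a=\alpha_0-\Lambda_\kappa>0$. The characteristic equation gives $a(a-\frac{10}3x)\le12x^2$, so $a<5.52x$. Therefore

$$\det(M_r-\Lambda_\kappa)=(\kappa-\gamma_r^2)x^2+\left(\beta_r+\tfrac{10}3\right)ax>0\qquad(r\le3).$$

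The closest case is $r=3$, where $\kappa-\gamma_3^2>1.86$ and $a/3<1.84x$. We have shown that

$$\Delta\ge\Lambda_{12}(\alpha_0,\alpha_1)\quad(r=4),\qquad \Delta>\Lambda_\kappa(\alpha_0,\alpha_1)\quad(r\le3). \tag{4}$$

**Higher spin.** For total spin $\frac32$, the diagonal blocks of $\vec\sigma_i\cdot\vec\sigma_5$ are $1-\frac32V_i$ for $S_q=1$ and $-\frac32$ for $S_q=2$. Its eigenvalues are $1$ and $-3$, so the block from $S_q=2$ to $S_q=1$ obeys $b_ib_i^\dagger=\frac{15}4V_i$.

From $d_i\le\frac13+V_i\otimes V_i$ we get $-\frac12\sum_Id_i\ge-\frac43$. From $\sum_Ig_i\le\frac53$ we get $-\frac32\sum_Ig_i\ge-\frac52$. The Cauchy-Schwarz inequality gives

$$\|B\|^2\le\Big\|\sum b_ib_i^\dagger\Big\|\,\Big\|\sum g_i^2\Big\|\le5\cdot\tfrac{22}9<\left(\tfrac{11}2-\tfrac43\right)\left(\tfrac{11}2-\tfrac52\right).$$

The antiquark part therefore exceeds $-\frac{11}2x$. For spin $\frac52$ it is at least $-\frac23x$. In both cases

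$$\Delta>\alpha_1-\tfrac{11}2x>\tfrac14\alpha_0+\tfrac34\alpha_1-\tfrac{11}2x\ge\Lambda_{12}(\alpha_0,\alpha_1). \tag{5}$$

The last step uses the trial vector $(\frac12,\frac{\sqrt3}2)$ in $M_4$.

## Constituent Quark Structures

It remains to find $\alpha_0$ and $\alpha_1$. For $S_q=2$ each pair gives at least $-\frac13$. The total is then at least $-2$, which lies above both values of $\alpha_1$ found below.

**All pairs bonded.** We first record the fully symmetric case, with total spin $\frac12$.

For $S_q=0$ the quark part is $s_k-1$ on the color $e_k$. The states $e_k\otimes t_k$ have color-spin symmetry $[31]$, and their orthogonal complement has $[211]$.

For $S_q=1$ a state is a $3\times3$ matrix $X$, with color rows and spin columns. The quark part is $-\frac{10}3+4\sum N_{ij}\otimes N_{ij}$, and $\sum_i d_i=-\frac{10}3+\frac92\sum V_i\otimes V_i$. Antisymmetric matrices form $[31]$, symmetric ones with zero diagonal form $[211]$, and diagonal ones form $[22]+[1111]$.

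The operator $B$ preserves the symmetry type. Up to phases, the two types that occur for both values of $S_q$ give

$$H_{[31]}=\begin{pmatrix}-4&-2\sqrt3\,x\\-2\sqrt3\,x&-\frac{10}3-\frac{10}3x\end{pmatrix},\qquad H_{[211]}=\begin{pmatrix}0&-2x\\-2x&\frac23+\frac23x\end{pmatrix}. \tag{6}$$

**Problem A.** Suppose that bonds connect three or four quarks. The state is then antisymmetric in all of them. Flavor $[22]$ forces their color-spin symmetry to be $[21]$ or $[22]$, so $\sum P^cP^s=0$.

For three quarks $\sum P^c\ge-3$, and for four $\sum P^c=-2$. In both cases $\sum P^s\ge0$. By (2), the sum over all pairs of the group is at least $-2$. These pairs have equal expectation values, so any subset also gives at least $-2$.

Otherwise there are at most two bonds, and they are disjoint. They give at least $-\frac73$ unless both are scalar diquarks, which requires $S_q=0$. Thus

$$\alpha_0=-4,\qquad\alpha_1=-\tfrac73, \tag{7}$$

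and only two disjoint bonds reach $\alpha_0$.

**Problem B, $S_q=1$.** Let the quark bonds form a graph $G$ with $n$ edges, and put $L=\sum_GN_{ij}\le2$. The quark part is

$$\tfrac23n-L\otimes1-\tfrac83\,1\otimes L+4\sum_GN_{ij}\otimes N_{ij}.$$

For $n\ge5$ this is at least $\frac23n-\frac{22}3\ge-4$. For $n\le2$ it is at least $-2n\ge-4$.

For $n=3,4$, write $X$ in an eigenbasis of $L$. The eigenvalues $l_a$ are half those of the graph Laplacian, omitting its constant mode. All operators are real, so we may take $X$ real. The quark energy plus $4$ is

$$\sum_{a,b}\epsilon_{ab}X_{ab}^2+4\sum_Gy_{ij}^2,\qquad \epsilon_{ab}=4+\tfrac23n-l_a-\tfrac83l_b,\quad y_{ij}=n_{ij}^TXn_{ij}.$$

The last term is at least $(\sum_G y_{ij})^2=(\sum_al_aX_{aa})^2$.

A form $\sum\epsilon_jz_j^2+(\sum w_jz_j)^2$, with one negative $\epsilon_j$ and the others positive, is positive if $1+\sum w_j^2/\epsilon_j<0$. Indeed it has at most one nonpositive eigenvalue, and its determinant is then positive. Table 2 applies this test to the entries $X_{aa}$.

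| $G$ | $l_1,l_2,l_3$ | negative $\epsilon_{ab}$ | $1+\sum l_a^2/\epsilon_{aa}$ |
|---|---|---|---|
| triangle | $\frac32,\frac32,0$ | none | not needed |
| star | $2,\frac12,\frac12$ | $\epsilon_{11}$ | $-1.9$ |
| path | $1+\frac1{\sqrt2},1,1-\frac1{\sqrt2}$ | $\epsilon_{11}$ | $-9.8$ |
| square | $2,1,1$ | $\epsilon_{11}$ | $-4.3$ |
| triangle with a tail | $2,\frac32,\frac12$ | $\epsilon_{11},\epsilon_{21}$ | $-3.0$ |

*Table 2: The graphs with three or four edges.*

Only $\epsilon_{21}$ in the last row is left. Take the edges $12,13,14,23$. Bessel's inequality lets us keep, in addition to $(\sum_G y_{ij})^2$, the term

$$2(y_{12}-y_{13})^2=2\left[\sqrt{\tfrac23}\,(X_{12}+X_{21})+\tfrac1{\sqrt{12}}(X_{23}+X_{32})\right]^2 .$$

Here $\epsilon_{21},\epsilon_{12},\epsilon_{23},\epsilon_{32}=-\frac16,\frac23,\frac{23}6,\frac{13}6$, and the test gives $-4.9$. Hence $\alpha_1=-4$ is valid for every graph.

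**Problem B, $S_q=0$.** Write the state as $\sum e_k\otimes\psi_k$. Let $\nu_k$ be the sum and $\delta_k$ the difference of the two couplings in pairing $k$. With $(k,l,m)$ cyclic, the quark energy is

$$\sum_k\left(\psi_k^TD_k\psi_k-\delta_k\,\psi_l^Ts_k\psi_m\right),\qquad D_k=\tfrac23\nu_ks_k+\tfrac16(\nu_ls_l+\nu_ms_m).$$

The eigenvalues of $\sum a_ks_k$ are $-\sum a_k\pm2\left(\sum a_k^2-\sum_{k<l}a_ka_l\right)^{1/2}$. We check that every graph with $n\ne5$ lies above $-\frac{19}4$.

- For $n\le2$ and $n=6$ the energy is at least $-4$.
- The triangle and the star have $\nu=(1,1,1)$. From $h_{ij}\ge\frac23-N_{ij}-\frac83T_k$ and $\sum T_k=\frac32$, the energy is at least $-4$.
- The square has $\nu=(2,2,0)$ and $\delta=0$. Its minimum is $-(5+2\sqrt{13})/3=-4.07$.
- The path has $\nu=(2,1,0)$. Here $D_1>-4.02$, $D_2\ge-3$ and $D_3\ge-\frac32$. Only $\psi_1$ and $\psi_3$ mix, through a block of norm $\frac32$, and $0.73\times3.25>\frac94$.
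- The triangle with a tail has $\nu=(2,1,1)$. Here $D_1=\frac76s_1-\frac12$ and $D_2,D_3>-2.05$. After eliminating $\psi_2$ and $\psi_3$, it suffices that $D_1+\frac{19}4-(s_2^2+s_3^2)/10.8>0$. Since $s_2^2+s_3^2=12+2s_1$, this holds for both $s_1=-3$ and $s_1=1$.

For $n=5$, let the missing bond be $12$. We subtract $h_{12}$ from the fully symmetric operator and classify states by their color-spin parities under $(12)$ and $(34)$. On states even under $(12)$ we have $h_{12}<0$, so the energy stays above $-4$. The only $(-,-)$ state has energy $-\frac23$.

The $(-,+)$ sector contains $u_0=(e_2\otimes t_2+e_3\otimes t_3)/\sqrt2$ from $[31]$ and one state $w_0$ from $[211]$. There $h_{12}$ equals $\frac23$ plus $\frac13$ times the projector on $n_{12}\otimes t_1$. That vector has overlaps of modulus $\frac12$ and $\frac{\sqrt3}2$ with $u_0$ and $w_0$. The quark part is therefore

$$\begin{pmatrix}-\frac{19}4&-\frac{\sqrt3}{12}\\-\frac{\sqrt3}{12}&-\frac{11}{12}\end{pmatrix},\qquad\text{with lowest eigenvalue}\quad\alpha_*=-\frac{17+\sqrt{133}}6=-4.755 . \tag{8}$$

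The eigenvector is $\cos\phi\,u_0+\sin\phi\,w_0$ with $\tan2\phi=\sqrt3/23$. In particular $12\cos^2\phi>11.95$.

## The Shared-Antiquark and Bipyramid Models

In problem A, equations (4), (5) and (7) give $\Delta\ge\Lambda_{12}(-4,-\frac73)$. Equality requires four antiquark bonds and two disjoint quark bonds.

To attain it, bond $12$ and $34$ and take both pairs antisymmetric in flavor. Use the $(+,+)$ vectors of $[31]$, namely $e_1\otimes t_1$ and $(n_{12}\otimes n_{34}-n_{34}\otimes n_{12})/\sqrt2$. The first consists of two scalar diquarks. The second has one pair $(\bar3,0)$ and one pair $(6,1)$. Their quark energies are $-4$ and $-\frac73$, and the antiquark terms are those of $H_{[31]}$. This proves the first result.

> **Result A.** For every $x>0$ the minimum in problem A is
> $$\Delta_A=-\tfrac16\left[19+10x+\sqrt{25-100x+532x^2}\,\right]. \tag{9}$$
> It is reached only with total spin $\frac12$, two disjoint quark bonds, and the antiquark bonded to all four quarks.

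In problem B, bond every pair except $12$. The $(-,+)$ sector is spanned by $u_0,w_0$ and their $S_q=1$ partners $u_1,w_1$. On the latter two, $h_{12}=\frac23$. By (6) and (8), in the order $u_1,u_0,w_0,w_1$,

$$H_B=\begin{pmatrix}-4-\frac{10}3x&-2\sqrt3\,x&0&0\\-2\sqrt3\,x&-\frac{19}4&-\frac{\sqrt3}{12}&0\\0&-\frac{\sqrt3}{12}&-\frac{11}{12}&-2x\\0&0&-2x&\frac23x\end{pmatrix}. \tag{10}$$

Call its lowest eigenvalue $\Delta_B$. Restricting first to $u_0,u_1$, and then to $u_1$ and the eigenvector of (8), gives

$$\Delta_B<\Lambda_{12}\left(-\tfrac{19}4,-4\right),\qquad \Delta_B\le\Lambda_{12\cos^2\phi}(\alpha_*,-4).$$

The first inequality is strict because the lowest eigenvector of (10) has no vanishing component.

For spin $\frac12$, the second inequality and (4) exclude every corner with $r\le3$. The first excludes every other graph and parity sector with $r=4$. Higher spins have $\Delta>-4-\frac{11}2x$, which exceeds $\Lambda_{12}(-\frac{19}4,-4)$ by (5).

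The optimal corners are thus the six that lack one quark bond. A minimum inside a face of the box would make all corners of that face optimal. No two of the six are adjacent, so there are no further minima.

> **Result B.** For every $x>0$, all couplings in (1) and all color-singlet states, $\Delta\ge\Delta_B$. Equality holds only with total spin $\frac12$, one quark-quark coupling zero, and the other nine at full strength.

The nine bonds are the edges of a triangular bipyramid, with a triquark on the equator and one quark at each pole.

Result B holds point by point when the couplings depend on the positions. It therefore applies to every five-body wave function and every radial profile within the limits (1). It also covers heavier quarks, whose couplings are smaller.

The bound cannot be improved in any flavor multiplet. Take a square-well profile of range $R$. Localize quarks 1 and 2 near $\pm\frac34R\hat z$, and the other constituents in small disjoint regions near the origin. Antisymmetrization then produces terms with disjoint supports, each of energy $\Delta_B$.

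| Structure | $x\to0$ | $\bar c$, $x=0.213$ | $\bar s$, $x=0.675$ | $x=1$ |
|---|---|---|---|---|
| nucleon + meson | $-2$ | $-2.85$ | $-4.70$ | $-6$ |
| triquark-diquark [9, 10] | $-4$ | $-4.23$ | $-5.97$ | $-7.42$ |
| **shared antiquark, $\Delta_A$** | $-4$ | $-4.40$ | $-6.65$ | $-8.40$ |
| one s-wave cluster, flavor $[211]$ | $-4$ | $-4.76$ | $-7.26$ | $-9.05$ |
| **bipyramid, $\Delta_B$** | $-4.76$ | $-5.47$ | $-7.96$ | $-9.74$ |

*Table 3: Values of $\Delta$. The fourth row is the lowest eigenvalue of $H_{[31]}$. That cluster is not an antidecuplet.*

Both optimal structures call for an odd orbital wave in the antidecuplet, and hence suggest $J^P=\frac12^+,\frac32^+$. The state of Result A is odd in color-spin-flavor under exchange of the two pairs, as in [8]. In the bipyramid, an s-wave between quarks 3 and 4 makes both $(34)$ and $(12)$ antisymmetric in flavor. The polar quarks must then be antisymmetric in space. They have mostly the quantum numbers of the tensor diquark of [15].

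The triquark-diquark energy [10] is $\Lambda_6(-4,-\frac73)$. Sharing the antiquark doubles the squared mixing element, so the configuration of [9] is not optimal for any $x>0$.

The state of Result A is not itself new. Buccella and collaborators [13] couple the antiquark to both pairs, at half strength in their later paper. Jennings and Maltman [11] found a similar mixture of the correlations of [7] and [8]. What is new is the proof that nothing else in problem A lies lower. We have not found the bipyramid state or the bound $\Delta_B$ in earlier work.

## Masses and Magnetic Moments

For illustration we use $M=\sum m_i+C\Delta+E_l$, with inputs taken from [9]:

- the baryon constituent masses $m_{u,d}=363$, $m_s=538$ and $m_c=1704$ MeV;
- the strength $C=74.4$ MeV;
- the p-wave energy $E_l=207$ MeV, originally from [7].

These inputs are uncertain at the level of 100 MeV. Holding $E_l$ fixed for all structures is an assumption.

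For the moments we take $uudd$ with isospin zero, and one unit of orbital momentum carried by the quarks. Only the isoscalar quark moment $\mu_0=\mu_u+\mu_d=0.932\,\mu_N$ contributes, and the orbital factor is $\mu_0/2$. If $p$ is the weight of $S_q=1$ in the eigenvector, then $\langle S_{qz}\rangle=\frac23p$ and $\langle\sigma_{5z}\rangle=1-\frac43p$. Thus

$$\mu_S=\tfrac23p\,\mu_0+\left(1-\tfrac43p\right)\mu_{\bar q},\qquad \mu_{1/2}=\tfrac13(\mu_0-\mu_S),\qquad\mu_{3/2}=\tfrac12\mu_0+\mu_S .$$

We use $\mu_{\bar s}=0.582\,\mu_N$ and $\mu_{\bar c}=-0.367\,\mu_N$.

| Content | Structure | $M$ | $p$ | $\mu_{1/2}$ | $\mu_{3/2}$ |
|---|---|---|---|---|---|
| $uudd\bar s$ | shared antiquark | 1702 | 0.56 | 0.15 | 0.96 |
| $uudd\bar s$ | bipyramid | 1605 | 0.65 | 0.15 | 0.95 |
| $uudd\bar c$ | shared antiquark | 3036 | 0.23 | 0.35 | 0.35 |
| $uudd\bar c$ | bipyramid | 2956 | 0.48 | 0.25 | 0.64 |

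*Table 4: Masses in MeV and magnetic moments in $\mu_N$.*

The same inputs give 1753 MeV for the $uudd\bar s$ triquark-diquark. The value 1570 MeV in [9] uses lighter quarks in the diquark and cluster-dependent strengths. Within our formula, the bipyramid masses are lower limits for all p-wave structures.

The gain of problem A over a nucleon and a meson, $-\Delta_A-2-4x$, is convex in $x$. For $x\le1$ it is therefore at most $2.40$, or about 178 MeV. This is less than $E_l$. With these inputs, no p-wave structure of problem A lies below its fall-apart threshold.

## Charmed and Heavier Pentaquarks

When a short-range force is evaluated in an antisymmetrized orbital multiplet, as in [11, 12], the couplings become noncommuting matrices. We now allow arbitrary orbital operators with

$$0\le C_{ij}\le\tfrac12(1+P^o_{ij}),\qquad0\le C_i\le x, \tag{11}$$

where $P^o$ exchanges positions. The quark force then acts in even waves and never exceeds unit strength. The state is any fully antisymmetric antidecuplet wave function.

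On such a state $\frac12(1+P^o)$ equals $A\equiv\frac12(1-P^cP^sP^f)$, where $P^f$ exchanges flavors. Suppose that color-spin-flavor operators $W_{ij}\ge0$ satisfy $h_{ij}A_{ij}+W_{ij}\ge0$. The quark energy is then at least $-\langle\sum W_{ij}\rangle$.

For $S_q\ge1$ we take

$$W=\tfrac16(1-P^f)+\tfrac5{12}(1-P^s)(1-P^f),$$

which covers both attractive channels. Flavor $[22]$ has $\sum P^f=0$. For $S_q=1$ we have $\sum P^s=2$ and $\sum P^sP^f\le2$, since $[31]\otimes[22]=[31]+[211]$. Hence $\sum W\le\frac72$. For $S_q=2$ the sum is $1$.

For $S_q=0$, flavor is a second copy of the spin plane. Write a vector as $\sum e_k\otimes X_k$. Let $X_k^{ab}$ be the spin-flavor components of $X_k$ in the basis formed by $t_k$ (index 0) and its rotation by $90^\circ$ (index 1). Let $Y_{ab}$ and $Z_{ab}$ be the components of $(X_2-X_3)/\sqrt2$ and $(X_2+X_3)/\sqrt2$ in the basis of $t_1$. As a quadratic form,

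$$h_{12}A_{12}=-2(X_1^{00})^2+\tfrac23(X_1^{11})^2-2Y_{00}^2+\tfrac23Y_{11}^2+Z_{01}^2-\tfrac13Z_{10}^2 .$$

Make the orthogonal change of variables

$$\begin{aligned}
z_0&=(X_2^{00}-X_3^{00})/\sqrt2=\tfrac14\left(Y_{00}+3Y_{11}-\sqrt3Z_{01}-\sqrt3Z_{10}\right),\\
z_1&=(X_2^{11}-X_3^{11})/\sqrt2=\tfrac14\left(3Y_{00}+Y_{11}+\sqrt3Z_{01}+\sqrt3Z_{10}\right),\\
z_2&=(X_2^{01}+X_3^{01})/\sqrt2=\tfrac14\left(\sqrt3Y_{00}-\sqrt3Y_{11}+Z_{01}-3Z_{10}\right),\\
z_3&=(X_2^{10}+X_3^{10})/\sqrt2=\tfrac14\left(\sqrt3Y_{00}-\sqrt3Y_{11}-3Z_{01}+Z_{10}\right).
\end{aligned}$$

The form

$$W_{12}=2(X_1^{00})^2+2(z_1^2+z_2^2+z_3^2)+\tfrac4{\sqrt3}z_1(z_2+z_3)$$

is nonnegative, and expanding gives

$$h_{12}A_{12}+W_{12}=\tfrac23(X_1^{11})^2+\tfrac38\left(z_0-z_1-\sqrt3z_2-\tfrac{\sqrt3}9z_3\right)^2+\tfrac23z_1^2+\tfrac12(z_2-z_3)^2+\tfrac{16}9z_3^2 .$$

Define $W_{34}$ by $X_3\to-X_3$, and the other four forms by cyclic permutation of $k$. The cross terms of $W_{12}+W_{34}$ are $\frac4{\sqrt3}(q_2-q_3)$, where $q_k=X_k^{11}(X_k^{01}+X_k^{10})$. They cancel in the cyclic sum, which leaves $\sum W_{ij}=4$.

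Finally we include the antiquark, for total spin $\frac12$. For any $\tau>0$,

$$-K\le\vec\sigma_i\cdot\vec\sigma_5\le1,\qquad K=\mathrm{diag}\left(\sqrt3\,\tau,\;2+\sqrt3/\tau\right)\ \text{ on }S_q=0,1.$$

Since $g_i=\frac43V_i-\frac16(1-V_i)$, we obtain $\sum C_ih_{i5}\ge-x(\frac{16}9K+\frac49)$. Optimizing $\tau$ for each state gives the last result.

> **Result C.** Let the couplings obey (11) and let the state be a fully antisymmetric antidecuplet. For $x=0$ and any spin, $\Delta\ge-4$, and two separated scalar diquarks give equality. For $x>0$ and total spin $\frac12$, $\Delta$ is at least the lowest eigenvalue of
> $$\begin{pmatrix}-4-\frac49x&-\frac{16\sqrt3}9x\\-\frac{16\sqrt3}9x&-\frac72-4x\end{pmatrix}. \tag{12}$$

Maltman [12] obtained $-3.48\pm0.04$ in the heavy limit for one p-wave multiplet. Result C shows that, for even-wave forces of at most unit strength, no orbital mixing can go below the value $-4$ of [8].

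For $x>0$ we do not claim that (12) is sharp. It gives $-4.89$, $-7.53$ and $-9.41$ for the last three columns of Table 3. An even-wave square well attains $\Delta_A$, so the optimum in this class is located to within about 13% in these cases.

## Conclusions

The comparison of five cluster partitions in [9] has been replaced by an exact minimization over all couplings, for every antiquark mass. Under the assumptions of that work, the optimum is two quark pairs sharing the antiquark. In general it is a bipyramid, which lies below all the other structures in Table 3 and bounds every wave function. In the heavy-antiquark limit, two scalar diquarks are optimal for even-wave forces in the antidecuplet, with exact Fermi statistics.

These are statements about the color-magnetic energy. Reaching the bounds for $x>0$ requires a force whose range is comparable to the size of the system, and realistic profiles will give less attraction. If clusters shrink so that their couplings exceed those of ordinary hadrons [16], the unit in (1) must be raised accordingly. Whether either structure forms a resonance depends on kinetic and confining energies that we have not computed.
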